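# Existence and sharp stability threshold of lump waves locked to a localized leak beneath a saturated superfluid ⁴He film

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surface of a saturated superfluid ⁴He film that leaks into its substrate is modelled by a forced Kadomtsev–Petviashvili-I (KP-I) equation. Its known exact lumps require a leak that is either spatially uniform or built from the wave itself. We treat a weak travelling leak of strength $\mu$ and arbitrary localized profile, and construct an exact lump at every nondegenerate equilibrium of an explicit force. Without damping, all these lumps are nonlinearly unstable. Those that look stable as particles radiate, and we compute their growth rate, of order $\mu^{3/2}$, with its constant. If the substrate also allows seepage proportional to the elevation, this rate is the sharp threshold for exponential stability. Above it, the lump survives rapidly oscillating leaks for all time and can be steered to any lump velocity.

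## I. Introduction

Superfluid films carry nonlinear waves with very little friction. Huberman [1] predicted solitons in them, and Sreekumar and Nandakumaran [2] obtained the KP equation for a saturated film. Reeves et al. [3] have recently observed soliton fission in a helium film.

Mukherjee [4] allowed a weak superflow into the substrate, derived a forced KP-I equation, and proposed using the leak to change the speed of a lump. The exact lumps in [4] need a leak that is uniform over the plane, or one that obeys the constraint of Yong et al. [5]. The perturbative lump in [4] is a formal series for a rapidly oscillating leak proportional to the derivative of the lump. Acharya, Mukherjee and Janaki [6] later found exact pinned and accelerated lumps, again with a forcing built from the solution. These constructions do not cover an independently prescribed leak, and they do not establish stability.

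Clarke et al. [7] described the decay of damped lumps by formal asymptotics. Biondini et al. [8] derived particle equations for a lump in a slowly varying mean field. Diorio, Cho, Duncan and Akylas [9] observed and computed steady lumps behind a moving pressure source on deep water. In one dimension, Grimshaw, Pelinovsky and Tian [10] studied solitons trapped by a moving force. The closest precedent for our instability is due to Pelinovsky and Kevrekidis [11], who showed that pinned one-dimensional dark solitons are unstable at both maxima and minima of their effective potential. The general mechanism is known as radiation-induced instability [12].

In this work we prove existence, instability and a sharp stabilization criterion for lumps of the full forced equation with a general localized leak. To our knowledge these are the first such results for forced KP-I lumps. The main external input is the theorem of Liu and Wei [13] on the free lump.

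Section II sets up the equation. Section III contains the theorems and examples, and Section IV discusses them. Two technical proofs are given in the Appendix.

## II. The free surface evolution equation in the frame of the leak

We start from the equation of [4] for the scaled elevation $U$ and downward velocity $f$:
$$U_T+6UU_X+U_{XXX}-3\partial_X^{-1}U_{YY}=-f. \tag{1}$$
Our assumptions are the following.

1. The leak has a prescribed part moving with velocity $(c_1,c_2)$, where $c=c_1-c_2^2/12>0$. These *admissible* velocities are exactly those of free lumps.
2. Its profile $R$ is any real function in $L^1\cap L^2$. It need not be smooth or symmetric, and its net flux need not vanish.
3. There may also be seepage proportional to $U$, with coefficient $\gamma\ge0$. A purely prescribed leak has $\gamma=0$.

Put
$$x=\sqrt c\,\big[X-c_1T-\tfrac{c_2}{6}(Y-c_2T)\big],\quad y=\tfrac{c}{\sqrt3}(Y-c_2T),\quad t=c^{3/2}T, \tag{2}$$
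and measure $U$ and $f$ in units of $c$ and $c^{5/2}$. Then (1) becomes
$$U_t=\partial_x(AU-3U^2)-\mu R(x,y)-\gamma U,\qquad A=1-\partial_x^2+\partial_x^{-2}\partial_y^2. \tag{3}$$
We take $\mu>0$ small and write $\gamma=\beta\mu$. The free lump solves $AQ=3Q^2$ and is
$$Q=q_x,\qquad q=\frac{4x}{x^2+y^2+3},\qquad \int Q^2=\frac{8\pi}{3}.$$
Subscripts $i,j\in\{1,2\}$ on $q$ and $Q$ denote derivatives. We write $\mathbf x=(x,y)$, $\xi=(k,l)$, $\hat h=\int e^{-i\xi\cdot\mathbf x}h$ and $\langle h,g\rangle=\int h\bar g$.

Let
$$D=k^2+k^4+l^2,\qquad n_\lambda=\frac{k}{D+i\lambda k},\qquad m_\lambda=kn_\lambda,\qquad m=m_0.$$
The operators $W_\lambda=(\partial_xA-\lambda)^{-1}$ and $K_\lambda=W_\lambda\partial_x$ have symbols $-in_\lambda$ and $m_\lambda$. With $K=K_0=A^{-1}$,
$$K_\lambda=(1+\lambda W_\lambda)K,\qquad W_\lambda=(1+\lambda W_\lambda)W_0. \tag{4}$$
The functions $m$, $|\xi|m$ and $|\xi|n_0$ are bounded. Integration in $l$ gives
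$$m\in L^2,\qquad kl/D\in L^4,\qquad k^3/D^2\in L^1,\qquad n_0\in L^2(|\xi|>1). \tag{5}$$
Since $|n_\gamma|\le|n_0|$ and $\|h\|_4\le C\|\hat h\|_{4/3}$, the operator $K_\gamma:L^2\to L^4$ is bounded and norm continuous in $\gamma\ge0$. Likewise, $W_\gamma h$ and $\nabla W_\gamma h$ are continuous in $\gamma$ with values in $L^4$ if $\hat h\in L^2\cap L^\infty$.

A *steady state* is a real $U\in L^4$ satisfying
$$U=3K_\gamma U^2+\mu W_\gamma R. \tag{6}$$
We use $L^4$ because a net flux produces a $1/|\mathbf x|$ tail when $\gamma=0$. Equation (6) gives $\hat U\in L^1$ and $\nabla U\in L^2$, and then $U_x\in K_\gamma L^2$. So $U$ vanishes at infinity and
$$U,U_x\in L^\infty,\qquad \nabla U,U_{xx}\in L^2. \tag{7}$$

Perturbations are measured in the energy space $E$, with $\|u\|_E^2=\langle Au,u\rangle$. It embeds in $L^p$ for $2\le p\le6$, and compactly in $L^p_{\rm loc}$ for $p<6$ [14]. Let $\mathcal D$ be the dense set of real functions whose Fourier transforms lie in $C_c^\infty(k\ne0)$.

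Liu and Wei [13, Theorems 1 and 2] proved two facts:

- Every smooth solution of $\partial_x^2(v_{xx}-v+6Qv)=v_{yy}$ that vanishes at infinity is a combination of $Q_1$ and $Q_2$.
- The operator $A-6Q$ has Morse index one.

## III. Lump wave dynamics

### A. Exact lumps for an arbitrary leak profile

Define the potential
$$V(z)=\int R(\mathbf x)\,q(\mathbf x-z)\,d\mathbf x .$$
Fix $\beta_0\ge0$ and consider the force balance
$$\nabla V(z_0)=(8\pi\beta_0/3,\,0). \tag{8}$$
We call $z_0$ *nondegenerate* if the Hessian $V''=V''(z_0)$ is invertible.

For $\beta_0=0$, (8) always has a solution, since $V$ vanishes at infinity. Nondegeneracy can be arranged by an arbitrarily small change of $R$, because the five functions $q_j,q_{ij}$ are linearly independent.

**Theorem 1.** *Let $z_0$ be a nondegenerate solution of (8). For small $\mu>0$ and $\beta\ge0$ near $\beta_0$ there is a steady state*
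$$U_*=(Q+\mu\phi)(\cdot-z).$$
*Here $(\phi,z)$ tends to a limit $(\phi_0,z_0)$ in $L^4\times\mathbb R^2$ as $(\mu,\beta)\to(0,\beta_0)$.*

*Conversely, if steady states converge in $L^4$ to some $Q(\cdot-z_0)$ in this limit, then $z_0$ solves (8). If $z_0$ is nondegenerate, they eventually coincide with $U_*$.*

*Proof.* Let $\mathcal T=1-6KQ$ on $L^4$. The operator $KQ$ is compact, as one sees by approximating $m$ and $Q$ in $L^4$ by test functions. Elements of $\ker\mathcal T$ lie in every Sobolev space $H^s$, because $K$ gains one derivative. By [13], the kernel is therefore spanned by $Q_1,Q_2$.

Put $S_j=6QQ_j$, so that $KS_j=Q_j$. By the Fredholm alternative, the range of $\mathcal T$ is $\{h:\langle h,S_j\rangle=0,\ j=1,2\}$.

Impose $\langle\phi,Q_j\rangle=0$ and write $R_z=R(\cdot+z)$. By (4), equation (6) is equivalent to
$$\phi=K_\gamma(6Q\phi+3\mu\phi^2)+W_\gamma(R_z+\beta Q). \tag{9}$$
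At $\mu=0$ this reads $\mathcal T\phi=W_0(R_z+\beta Q)$. Plancherel's theorem gives $\langle W_0h,S_j\rangle=-\langle h,q_j\rangle$, so
$$\langle W_0(R_z+\beta Q),S_j\rangle=\partial_jV(z)-\tfrac{8\pi}{3}\beta\,\delta_{j1}.$$
Thus (8) is the solvability condition. The derivative of (9) in $(\phi,z)$ is invertible exactly when $V''$ is, and the implicit function theorem gives a locally unique solution.

For the converse, choose $z\to z_0$ so that $\langle\phi,Q_j\rangle=0$. This is possible because the matrix $\langle Q_i,Q_j\rangle$ is invertible. On such $\phi$ the operator $\mathcal T$ is bounded below. Since $\mu\phi\to0$, equation (9) shows that $\phi$ is bounded, and then that it converges. The limit gives (8), and local uniqueness gives the last assertion. ∎

Pair the equation for $\phi_0$ with $\partial_iS_j$. Since $\langle Q,q_{ij}\rangle=0$ by parity, we obtain
$$-6\langle\phi_0,Q_iQ_j\rangle=V''_{ij}. \tag{10}$$

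### B. Growth rates of the locked lump

From now on $(\mu,\beta)$ is close to $(0,\beta_0)$, and $o(1)$ refers to that limit. We translate coordinates so that $U_*=Q+\mu\phi$. The linearization of (3) is $u_t=(\mathcal L-\gamma)u$, where
$$L=A-6U_*,\qquad \mathcal L=\partial_xL .$$
Let $\Lambda$ be the supremum of the real parts of the eigenvalues of $\mathcal L$ on $E$. Define
$$M=\frac{2\pi}{3}\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad \Gamma=\frac{\pi^2}{8}\begin{pmatrix}7&0\\0&5\end{pmatrix},$$
and let $\sigma_1,\sigma_2$ be the eigenvalues of $-M^{-1}V''$. A particle with mass matrix $M$ would be linearly stable if these were negative and distinct. The operator $\mathcal L$ is unstable even then.

**Theorem 2.** *In all cases $\Lambda>0$. More precisely:*

*(a) If some $\sigma_j$ is not a negative real number, then $\Lambda\ge(\operatorname{Re}\sqrt{\sigma_j}+o(1))\,\mu^{1/2}$.*

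*(b) If $\sigma_1,\sigma_2<0$, then $\mathcal L$ has exactly two eigenvalues $\Lambda\pm i\omega$ in the open right half-plane. Moreover, $\Lambda\ge\theta\mu^{3/2}$ for a constant $\theta>0$.*

*(c) Suppose also that $\sigma_1\ne\sigma_2$. Let $-\Omega^2$, with $\Omega>0$, be the one whose real eigenvector $e$ has $e_1^2>e_2^2$. Then*
$$\omega=(\Omega+o(1))\,\mu^{1/2},\qquad \Lambda=\Big(\frac{3\pi}{32}\,\frac{7e_1^2+5e_2^2}{e_1^2-e_2^2}\,\Omega^3+o(1)\Big)\mu^{3/2}. \tag{11}$$

The proof uses two lemmas. The first follows the Hamiltonian framework of Lin and Zeng [15].

**Lemma 1.** *The operator $L:E\to E^*$ is invertible, and it has Morse index two if $\det V''<0$. The operator $\mathcal L$ generates a group on $E$ that preserves $\langle L\cdot,\cdot\rangle$. If $\Lambda>0$, then $\Lambda$ is attained, and for every $\Lambda'>\Lambda$,*
$$\|e^{t\mathcal L}\|\le Ce^{\Lambda'|t|}.$$

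*Proof.* The form of $L$ is an $O(\mu)$ perturbation of that of $A-6Q$. On the kernel of the latter it equals $\mu(V''+o(1))$, by (10). A Schur complement and [13] give the first statement.

Multiplication by $U_*$ is compact from $E$ to $L^2$. Hence there are finitely many $\chi_j\in\mathcal D$ such that
$$\langle L_+u,u\rangle:=\langle Lu,u\rangle+\sum_j|\langle u,\chi_j\rangle|^2\ge\tfrac12\|u\|_E^2. \tag{12}$$
On its maximal domain, $\partial_xL_+$ is skew-adjoint for this inner product. It differs from $\mathcal L$ by a bounded operator of finite rank. So $\mathcal L$ generates a group with essential growth bound zero, and a positive growth bound is attained by an eigenvalue [16, Section IV.2].

Differentiation shows that $\langle L\cdot,\cdot\rangle$ is preserved. Therefore $e^{-t\mathcal L}=L^{-1}(e^{t\mathcal L})^*L$, which gives the bound for negative times. ∎

Put $\varepsilon=\sqrt\mu$. For fixed $\theta\in(0,1)$ let
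$$\mathcal R=\{\lambda=\alpha+i\omega:\ \alpha\ge\theta\varepsilon^3,\ |\lambda|\le\varepsilon/\theta\}.$$

**Lemma 2.** *There is a $2\times2$ matrix $B(\lambda)$, holomorphic near $\mathcal R$, with $B(\bar\lambda)=\overline{B(\lambda)}$. Every zero of $\det B$ in $\mathcal R$ is an eigenvalue of $\mathcal L$. Uniformly on $\mathcal R$,*
$$B(\lambda)=\lambda^2M+\mu V''+o(\mu). \tag{13}$$
*If also $\omega\ge\theta\varepsilon$ and $\alpha=o(\varepsilon)$, then uniformly for unit vectors $e\in\mathbb C^2$,*
$$\operatorname{Im}e^*Be=2\alpha\omega\,e^*Me+\omega^4\,e^*\Gamma e+o(\alpha\varepsilon). \tag{14}$$

The proof is in Appendix A. The radiation term $\omega^4\Gamma$ is invisible at the accuracy of (13), so (14) needs a separate argument.

*Proof of Theorem 2.* Part (a) follows from (13) and Hurwitz's theorem.

For (b), note that $\det V''=\sigma_1\sigma_2\det M<0$. Put $\Omega_j=\sqrt{-\sigma_j}$. Choose $\theta$ so small that $\theta<\Omega_j<1/\theta$ and $2\theta M+\Omega_j^3\Gamma$ is positive definite for both $j$. We compare $B$ with
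$$B_1=\lambda^2M+\mu\lambda I+\mu V'',\qquad \operatorname{Im}e^*B_1e=\omega(2\alpha\,e^*Me+\mu). \tag{15}$$

For small $\mu$, all convex combinations of $B$ and $B_1$ are invertible on $\partial\mathcal R$. Indeed, by (13), a sequence of singular points would have a subsequence with $\lambda/\varepsilon\to\pm i\Omega_j$. These points lie on the edge $\alpha=\theta\varepsilon^3$, and by conjugation we may take $\omega>0$. There both (14) and (15) are strictly positive for every unit $e$, a contradiction. So $\det B$ and $\det B_1$ have equally many zeros in $\mathcal R$.

The zeros of $\det B_1$ are $\pm i\Omega_j\varepsilon+o(\varepsilon)$. By (15), none has $|\alpha|\le\theta\varepsilon^3$, so we may count them in the whole right half-plane. Rotate $V''$ continuously to $\operatorname{diag}(h_1,h_2)$ with $h_1<0<h_2$. By (15) and $\det V''\neq0$, no zero crosses the imaginary axis. The determinant becomes
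$$\big(-\tfrac{2\pi}3\lambda^2+\mu\lambda+\mu h_1\big)\big(\tfrac{2\pi}3\lambda^2+\mu\lambda+\mu h_2\big).$$
The first factor has two zeros in the right half-plane and the second has none. Hence $\det B$ has two zeros in $\mathcal R$. By (13) they are not real, so they are distinct conjugates.

Since $\langle L\cdot,\cdot\rangle$ is preserved, it vanishes on the span of all eigenvectors with $\operatorname{Re}\lambda>0$. That span has dimension at most the Morse index, which is two. This proves (b).

In (c), the two eigenvectors of $-M^{-1}V''$ are $M$-orthogonal, so $e^*Me$ is negative on one and positive on the other. Let $B(\lambda)e=0$ with $|e|=1$ and $\omega>0$. By (13), along subsequences, $e$ tends to one of these eigenvectors and $\lambda/\varepsilon$ tends to the corresponding $i\Omega_j$. Equation (14) gives
$$(\omega^3/\alpha)\,e^*\Gamma e=-2e^*Me+o(1).$$
This selects the eigenvector with $e^*Me<0$ and yields (11). ∎

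### C. Nonlinear stability and instability

Write $U=U_*+u$ and allow an additional leak $g\in C_b([0,\infty);E)$. Then
$$u_t=\partial_x(Lu-3u^2)-\gamma u-g. \tag{16}$$
Let $\mathcal H(u)=\frac12\langle Lu,u\rangle-\int u^3$. A *solution* is a function $u\in C_tL^2\cap L^\infty_{t,\rm loc}E$ that satisfies (16) when tested against $\mathcal D$ and obeys
$$\mathcal H(u(t))\le e^{-2\gamma t}\mathcal H(u_0)+\int_0^te^{-2\gamma(t-s)}\Big[\gamma\!\int\! u^3-\langle Lu-3u^2,g\rangle\Big]ds. \tag{17}$$
Sufficiently regular solutions satisfy (17) with equality. Appendix B shows that every $u_0\in E$ has a global solution. The results below hold for every solution, so uniqueness is not needed. Constants may now depend on $U_*$.

**Theorem 3.** *Let $g=0$.*

*(a) Suppose $\gamma>\Lambda$, and let $\Lambda-\gamma<\kappa<0$. If $\|u_0\|_E$ is small enough, then $\|u(t)\|_E\le Ce^{\kappa t}\|u_0\|_E$ for all $t\ge0$.*

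*(b) Suppose $\gamma<\Lambda$. There is $\eta>0$ such that, for every small $\delta$, some datum with $\|u_0\|_E\le\delta$ leads to $\|u(t)\|_2\ge\eta$ at a time $t=O(\log(1/\delta))$.*

*In particular, every lump of Theorem 1 with $\gamma=0$ is nonlinearly unstable.*

*Proof.* We use a bootstrap of the type of Guo and Strauss [17]. To avoid losing a derivative, we apply Duhamel's formula only against test functions.

Let $u_{\rm lin}$ solve (16) without the quadratic term, with the same datum. For $\chi\in\mathcal D$, test (16) with
$$\varphi(s)=e^{-\gamma(t-s)}Le^{(s-t)\mathcal L}L^{-1}\chi .$$
This is allowed by density, since $\varphi\in C^1(E^*)$ and $\varphi_x=e^{-\gamma(t-s)}e^{(s-t)\mathcal L}\chi_x\in C(E)$. The linear terms cancel, and Lemma 1 gives
$$|\langle u(t)-u_{\rm lin}(t),\chi\rangle|=3\Big|\int_0^t\langle u^2,\varphi_x\rangle ds\Big|\le C\int_0^te^{(\Lambda'-\gamma)(t-s)}\|u\|_4^2\,ds. \tag{18}$$
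Put $\|u\|_*=\|u\|_2+\|u\|_4$, which is continuous in $t$ by interpolation. By (12),
$$\|u\|_E^2\le C\Big[\max(\mathcal H(u),0)+\|u\|_*^3+\sum_j\langle u,\chi_j\rangle^2\Big]. \tag{19}$$

In case (a), put $\delta=\|u_0\|_E$. In case (b), put $\kappa=\Lambda-\gamma$ and $u_0=\delta\operatorname{Re}v$. Here $v$ is a unit eigenvector with $\operatorname{Re}\lambda=\Lambda$, chosen real if $\lambda$ is real. In both cases $\|u_{\rm lin}\|_E\le C\delta e^{\kappa t}$ and $\kappa>-\gamma$.

Choose $\Lambda'>\Lambda$ with $\Lambda'-\gamma<\max(\kappa,2\kappa)$, and set
$$J(t)=\sup_{s\le t}e^{-\kappa s}\|u(s)\|_*,\qquad \tilde J=\max(1,e^{\kappa t})\,J.$$
Equations (17)–(19) give
$$e^{-\kappa t}\|u(t)\|_E\le C\delta+CJ(\tilde J^{1/2}+\tilde J).$$
The right side is nondecreasing, so $J$ obeys a bound of the same form. By continuity, $\|u(t)\|_E\le C\delta e^{\kappa t}$ as long as $\delta\max(1,e^{\kappa t})$ stays below a small constant. This proves (a).

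For (b), choose $\chi$ in the complex span of $\mathcal D$ with $\langle v,\chi\rangle=1$, and with $\langle\bar v,\chi\rangle=0$ if $\lambda$ is not real. Then (18) gives
$$|\langle u(t),\chi\rangle|\ge\tfrac12\delta e^{\kappa t}-C(\delta e^{\kappa t})^2.$$
Evaluate this when $\delta e^{\kappa t}$ reaches a small fixed constant. ∎

### D. Space-time dependent leaks

We now add a leak with general time dependence. It need not be small, provided it oscillates rapidly.

**Theorem 4.** *Let $\gamma>\Lambda$ and $\sup_t\|g\|_E\le C_0$. Suppose $g=g_1+G_t$, where $G$ is $C^1$ in $E$ and continuous in the norms below. If*
$$\delta=\|u_0\|_E+\sup_t\big(\|g_1\|_E+\|G\|_E+\|G\|_{H^5}+\|\partial_xAG\|_E\big)$$
*is small enough, depending on $C_0$, then $\|u(t)\|_E\le C\delta$ for all $t\ge0$.*

For example, let $g=F(x+t,y)\sin(t/\epsilon_1)$. Taking $G=-\epsilon_1F(x+t,y)\cos(t/\epsilon_1)$ gives
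$$\|u(t)\|_E\le C(\|u_0\|_E+\epsilon_1)\quad\text{for all }t\ge0.$$
This applies to the profile $F=Q_x$ used in [4], and to $F=h_{xx}$ for any Schwartz function $h$.

*Proof.* Let $Z$ and $J$ be the suprema of $\|u\|_E$ and $\|u\|_*$ on $[0,t]$. By (7), $\|\mathcal LG\|_E\le C\delta$. An integration by parts in Duhamel's formula therefore gives $\|u_{\rm lin}\|_E\le C\delta$.

In (17), the term $g_1$ contributes at most $C\delta(Z+Z^2)$. For $G_t$ we use two identities, in which $w=\partial_x^{-1}u_y$:
$$\langle Lu,G_t\rangle=\frac{d}{dt}\langle u+\tfrac12G,LG\rangle+\langle Lu-3u^2,\mathcal LG\rangle+\langle\gamma u+g_1,LG\rangle,$$
$$\begin{aligned}\langle u^2,G_t\rangle={}&\frac{d}{dt}\langle u^2,G\rangle-12\langle U_*u,(Gu)_x\rangle+2\langle\gamma u+g,Gu\rangle\\&-\int\big[G_{xxx}u^2+G_x(2u^3-u^2-3u_x^2+w^2)-2G_yuw\big].\end{aligned}$$
The first follows by testing (16) with $LG$. The second follows by differentiating $\int G(\Pi_nu)^2$ and letting $n\to\infty$, with $\Pi_n$ as in Appendix B.

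Integrate the total derivatives by parts in (17). Then (17)–(19) give
$$Z^2\le C(\delta^2+\delta Z+\delta Z^2+J^3+J^4).$$
Thus $Z\le C(\delta+J^{3/2}+J^2)$, and continuity of $J$ finishes the proof. ∎

**Corollary.** *A locked lump with $\gamma>\Lambda$ can be carried from any admissible velocity to any other by finitely many changes in the velocity of the leak. Here $R,\mu,\gamma$ are kept fixed in the variables (2), centred on the leak.*

*Proof.* For $\gamma>0$ the function $D/(D^2+\gamma^2k^2)$ is locally integrable, so (6) gives $U_*\in E$. A change of velocity acts on $E$ by a dilation and a shear, and this action is strongly continuous.

Thus a small change, made when $\|u\|_E$ is small, leaves the solution in the basin given by Theorem 3(a). Restart the solution there and wait until $\|u\|_E$ is small again. Finitely many such steps cover any compact path of admissible velocities. ∎

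### E. Examples

**1. One pore.** As a drain of unit flux shrinks to a point, $V\to-q$ in $C^2$. For $V=-q$ and $0<\beta_0<1/(16\pi)$, equation (8) has four solutions $(a,0)$, given by
$$\frac{4(a^2-3)}{(a^2+3)^2}=\frac{8\pi\beta_0}{3}.$$
At these points
$$V''=\frac{8a}{(a^2+3)^3}\operatorname{diag}(9-a^2,\ a^2+3).$$
The $\sigma_j$ are both negative only at the root $a>3$, and there they are distinct. Since $\mu^{3/2}\ll\gamma\ll\mu^{1/2}$, a narrow weak pore holds four lumps, of which exactly one is stable.

**2. Two pores.** Place unit point drains at $(0,\pm d)$ with $d^2>3$, and take $\beta_0=0$. With $b=\sqrt{d^2+3}$, the point $z_0=(-b,0)$ solves (8), and
$$V''=4b^{-5}\operatorname{diag}(-b^2,\ d^2-3).$$
Theorem 2(c) applies to narrow pores, with $e\to(1,0)$. As their width tends to zero, the coefficient of $\mu^{3/2}$ in the stability threshold tends to
$$\frac{21\pi}{32}\Big(\frac{6}{\pi b^3}\Big)^{3/2}.$$

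## IV. Discussion and concluding remarks

The matrix $M$ explains the results. A lump has negative mass along the direction of propagation and positive mass across it, so it can oscillate about an equilibrium only at a saddle of $V$. The oscillation emits long waves on the circle $k^2+l^2=\omega k$. These carry positive energy away and amplify the mode of negative energy. Seepage stabilizes the lump when it outweighs this gain.

This settles the proposal of [4] for weak travelling leaks at nondegenerate equilibria. A prescribed leak alone holds a lump at any admissible velocity, but never stably. With seepage above the threshold (11), a suitable saddle holds it with exponential stability.

All results concern the model (1), whose derivation from two-fluid hydrodynamics we have not justified. The linear seepage law is an additional modelling assumption. We have not treated strong steady leaks, degenerate equilibria or the borderline $\gamma=\Lambda$. When $\sigma_1=\sigma_2<0$, we obtain a lower bound for $\Lambda$ but not its asymptotics.

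## V. Appendix

### A. Proof of Lemma 2

Constants here may depend on $\theta$, but not on $\varepsilon$ or $\lambda\in\mathcal R$.

**1. Multiplier bounds.** Let $\mathbb D=\{|\xi|\le2\varepsilon/\theta\}$. Outside $\mathbb D$ we have $|\lambda k|\le D/2$, so $|n_\lambda|\le2|n_0|\le2/|\xi|$.

Inside $\mathbb D$, put $\Phi=D-\omega k$. Then $|n_\lambda|\le\min(1/\alpha,\,C\varepsilon/|\Phi|)$. The Hessian of $\Phi$ is at least $2I$. In polar coordinates $(\rho,\vartheta)$ about its minimum, this gives $\rho\,d\rho\le\frac12d\Phi$. So $\{|\Phi|\le h\}$ has area at most $2\pi h$, and integrating the distribution function gives
$$\int_{\mathbb D}|n_\lambda|^p\le C_p\,\varepsilon\alpha^{1-p}\le C_p\,\varepsilon^{4-3p}\qquad(p>1). \tag{20}$$
Taking $p=4/3$ and $p=4$, and using (4) and (5), we find
$$\begin{gathered}\|W_\lambda h\|_4\le C(\|\hat h\|_2+\|\hat h\|_\infty),\\ \|(K_\lambda-K)h\|_4\le C\varepsilon\|h\|_1,\qquad \|K_\lambda h\|_4\le C\varepsilon^{-1}\|h\|_2 .\end{gathered} \tag{21}$$
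Since $Q\in L^{4/3}$, it follows that $K_\lambda U_*-KQ=O(\varepsilon)$ as operators on $L^4$.

**2. Definition of $B$.** Let $\psi_j=Q_j/\|Q_j\|_2^2$. Given $e\in\mathbb C^2$, solve for $(v,b)\in L^4\times\mathbb C^2$:
$$v=K_\lambda s,\qquad s=6U_*v+b\cdot\psi,\qquad \langle v,\psi_j\rangle=e_j. \tag{22}$$
At $\mu=\lambda=0$ this system is invertible, because $\langle K\psi_i,S_j\rangle=\delta_{ij}$. By Step 1 it is uniformly invertible on $\mathcal R$. Define $B(\lambda)e=b$. Holomorphy and conjugation symmetry are inherited from $K_\lambda$.

For $\alpha>0$, the operator $K_\lambda$ maps $L^2$ into $E$. So if $b=0$ and $e\ne0$, then $v\in E$ is an eigenvector of $\mathcal L$.

**3. Proof of (13).** Put
$$P_1=-\big(Q+\tfrac x2Q_x+yQ_y\big),\qquad P_2=\tfrac y2Q_x .$$
Then $(A-6Q)P_j=q_j$. For $P_1$ this follows by differentiating the family $cQ(\sqrt c\,x,cy)$ in $c$, and for $P_2$ by commuting $y$ with $A$. Integration by parts and parity give
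$$\langle P_i,q_j\rangle=\tfrac14\|Q\|_2^2\operatorname{diag}(-1,1)_{ij}=M_{ij}.$$
The $P_j$ are even in $\mathbf x$ and decay like $|\mathbf x|^{-2}$. Since $\hat q_j=3\xi_jn_0\widehat{Q^2}$ is bounded, $|\hat P_j|\le Cm$.

Take $|e|=1$ and set
$$v_0=e\cdot\nabla Q,\qquad v_1=e\cdot P,\qquad \tilde v=v_0+\lambda v_1,\qquad \tilde s=6Q\tilde v.$$
Then $K\tilde s=\tilde v-\lambda W_0v_0$, and (4) gives
$$K_\lambda\tilde s=\tilde v+\lambda^2W_\lambda v_1. \tag{23}$$
The remainder $r=v-\tilde v$ satisfies $\langle r,\psi_j\rangle=0$ and
$$r-K_\lambda(6U_*r+b\cdot\psi)=\lambda^2W_\lambda v_1+6\mu K_\lambda(\phi\tilde v). \tag{24}$$
As $\phi\tilde v$ is bounded in $L^1\cap L^2$, the right side is $O(\varepsilon^2)$ in $L^4$ by (21). Hence
$$\|r\|_4+|b|\le C\varepsilon^2.$$

Pair (24) with $S_j$. The left side gives $-b_j+O(\varepsilon^3)$. The last term gives $-\mu(V''e)_j+o(\mu)$, by (10). Finally,
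$$\langle W_\lambda v_1,S_j\rangle\to-\langle v_1,q_j\rangle=-(Me)_j .$$
Here $\mathbb D$ contributes $o(1)$ by (20), and outside it the integrand is dominated by $Cm|\widehat{Q^2}|$. This proves (13).

**4. An exact formula for the imaginary part.** By (22), $e^*Be=\langle s,K_\lambda s\rangle-6\int U_*|v|^2$. The last term is real, so
$$\operatorname{Im}e^*Be=\frac{\alpha}{4\pi^2}\int\nu|\hat s|^2d\xi,\qquad \nu=k|n_\lambda|^2. \tag{25}$$
Step 1 and (5) give $\|\nu\|_1\le C\varepsilon^{-1}$ and $\|\nu\|_\infty\le C\varepsilon^{-5}$. Now
$$s-\tilde s=(6Qr+6\mu\phi\tilde v+b\cdot\psi)+6\mu\phi r .$$
The bracket is $O(\varepsilon^2)$ in $L^1$, and the last term is $O(\varepsilon^4)$ in $L^2$. Therefore $\int|\nu||\hat s-\hat{\tilde s}|^2\le C\varepsilon^3$.

The function
$$\hat{\tilde s}=3i(e\cdot\xi)\widehat{Q^2}+6\lambda\widehat{Qv_1} \tag{26}$$
is bounded, and is $O(\varepsilon)$ on $\mathbb D$. Thus $\int|\nu||\hat{\tilde s}|^2\le C$. By Cauchy–Schwarz, replacing $s$ by $\tilde s$ in (25) costs only $O(\alpha\varepsilon^{3/2})$.

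**5. The region outside $\mathbb D$.** Here $|n_\lambda\hat v_0|\le Cm$ and $|\lambda n_\lambda|\le1$. By (23),
$$\nu|\hat{\tilde s}|^2=\frac{|\hat v_0|^2+2\operatorname{Re}(\lambda\hat v_1\overline{\hat v_0})}{k}+O\Big(\varepsilon^2\frac{|k|^3}{D^2}\Big).$$
The term $|\hat v_0|^2/k$ is odd in $\xi$ and integrates to zero. Also $\hat v_0/k$ is the Fourier transform of $i\,e\cdot\nabla q$, which is bounded. This region therefore contributes to (25)
$$2\alpha\operatorname{Re}(-i\lambda)\,e^*Me+O(\alpha\varepsilon^2)=2\alpha\omega\,e^*Me+O(\alpha\varepsilon^2).$$

**6. The disc $\mathbb D$.** Since $\int Qv_1=-\frac{2\pi}{3}e_1$ and $\alpha=o(\varepsilon)$, equation (26) gives
$$\hat{\tilde s}=8\pi i\,[e_1(k-\omega/2)+e_2l]+o(\varepsilon)\quad\text{on }\mathbb D .$$
By (20), $\alpha\int_{\mathbb D}|\nu|\le C\varepsilon^2$, so the error contributes $o(\varepsilon^4)$.

Rescale $\xi$ by $\omega$ and put $a=\alpha/\omega\to0$. The remaining contribution is
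$$16\omega^4\int\frac{ak^3}{\Psi^2+a^2k^2}\,\big|e_1(k-\tfrac12)+e_2l\big|^2d\xi,\qquad \Psi=k^2+l^2-k+\omega^2k^4,$$
taken over a disc of radius between $2$ and $2/\theta^2$.

Use polar coordinates about the minimum of $\Psi$, with $\Psi$ as the radial variable. The Jacobian is at most $\frac12$ and tends to $\frac12$. After the substitution $\Psi=a\tau$, the integrand is dominated by $C/(1+\tau^2)$. For fixed $\tau$, the point $(k,l)$ tends to $\frac12(1+\cos\vartheta,\sin\vartheta)$. So the coefficient of $\omega^4$ tends to
$$\frac\pi2\int_0^{2\pi}(1+\cos\vartheta)^2|e_1\cos\vartheta+e_2\sin\vartheta|^2d\vartheta=\frac{\pi^2}{8}\big(7|e_1|^2+5|e_2|^2\big).$$
Since $\varepsilon^4\le\alpha\varepsilon/\theta$, Steps 4–6 prove (14). ∎

### B. Existence of global solutions

Let $\Pi_n$ be the Fourier projection onto $\{1/n\le|k|\le n,\ |l|\le n\}$. Projecting (16) and its datum gives an ordinary differential equation in $\Pi_nL^2$. Its solution $u_n$ satisfies (17) with equality, and also
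$$\frac{d}{dt}\|u\|_2^2=12\langle U_*u,u_x\rangle-2\gamma\|u\|_2^2-2\langle g,u\rangle. \tag{27}$$
Since $\partial_xU_*\in L^\infty$, this bounds $\|u_n\|_2$ on bounded time intervals. The inequality $\|u\|_3^3\le C\|u\|_2^{3/2}\|u\|_E^{3/2}$, together with (17) and Gronwall's lemma, then bounds $\|u_n\|_E$.

By the Arzelà–Ascoli theorem, a subsequence converges weakly in $E$ at every time, and hence strongly in $L^2_{\rm loc}$. The limit $u$ solves (16). Testing with $\Pi_nu$ and letting $n\to\infty$ shows that $u$ also satisfies (27), so $u\in C_tL^2$.

By compactness, $U_*u_n\to U_*u$ in $L^2$. Comparing the two versions of (27) gives $\|u_n(t)\|_2\to\|u(t)\|_2$. The convergence is therefore strong in $L^2\cap L^4$, and weak lower semicontinuity of $\|\cdot\|_E$ gives (17). ∎
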